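\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bP}{{\bf P}}
\newcommand{\bV}{{\bf V}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{Angular Momentum of an Electric Charge near\\ General Magnetically Charged Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the electromagnetic angular momentum $J_{em}$ of a small electric charge $e$ held outside a static black hole of magnetic charge $Q$, in theories with any number of scalars, axions and abelian gauge fields. Kim and Moon argued that $J_{em}$ should generically rise monotonically from $0$ to $eQ$ with the separation, and should tend to $eQ$ at any separation as the hole becomes extremal. We derive a general formula for $J_{em}$ and use it to test both claims. The extremal property holds for every regular extremal limit without tachyonic axions. Monotonicity holds in the theories with one gauge field and no axion, which include the dilaton theory at every coupling and nonlinear electrodynamics. It also holds in the heterotic dilaton-axion theory. In general, however, it is false. For a Reissner-Nordstr\"om black hole coupled to an axion of mass $m$, it holds for all black hole masses if and only if $m^2Q^2\geq2$. Below this threshold $J_{em}$ overshoots $eQ$ near extremality, by a factor that can approach two. For the Kaluza-Klein dyon with equal charges and $r_-/r_+>\sqrt7-2$, it has the sign opposite to $eQ$ near the horizon. We also give a necessary and sufficient condition for monotonicity with several Maxwell fields and no axion.
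\end{abstract}

\noindent Keywords: Angular momentum, magnetic black hole, dilaton, axion.

\section{Introduction}\label{I}

An electric charge $e$ and a magnetic pole $Q$ at rest in flat space carry the angular momentum $eQ$, whatever their separation \cite{Th}. Garfinkle and Rey \cite{GR} replaced the pole by a Reissner-Nordstr\"om black hole and found that the result depends on the position $r=b$ of the charge. Bunster and Henneaux \cite{BH} described how the hole is spun up when the charge is lowered at fixed total angular momentum. More recently, Dyson and Pere\~niguez \cite{DP} considered charged matter falling into rotating magnetic black holes, and Rogatko \cite{Ro} extended the analysis of \cite{BH} to a photon kinetically mixed with a dark photon.

The work closest to this paper is that of Kim and Moon \cite{KM}. For dilaton black holes with coupling $\alpha$, they separated from the total angular momentum a part $J_{em}(b)$ that does not depend on the spin of the hole, and found three properties:
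\begin{itemize}
\item[(a)] $J_{em}$ tends to $0$ at the horizon and to $eQ$ at infinity;
\item[(b)] $J_{em}$ is monotonic in between;
\item[(c)] $J_{em}$ tends to $eQ$ at fixed separation as the hole becomes extremal.
\end{itemize}
They obtained (b) from explicit solutions for $\alpha=0,\sqrt3$, and numerically for $\alpha=1/\sqrt3,1$. They attributed (a) and (b) to the no hair property, and (c) to the expulsion of flux from extremal horizons \cite{BD,CEG} (see \cite{Pe,GS,GrS} for later work on this effect). On these grounds they conjectured that the three properties are generic in theories with more fields, such as string theory and Kaluza-Klein theory.

In this paper we examine the conjecture for a wide class of theories with scalars, pseudoscalars and abelian gauge fields. As in the earlier work, everything is to first order in $e$. We express $J_{em}$ through a single solution of the source-free perturbation equations, and we deduce the following results without needing that solution explicitly.

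Property (a) holds whenever $J_{em}$ is defined. Property (c) holds for every regular extremal limit at which the pseudoscalars are not tachyonic. Property (b) holds when there is one gauge field and no pseudoscalar, for arbitrary scalar couplings and potentials and also for nonlinear electrodynamics. In particular it holds for every $\alpha$, and for the dilaton black holes we obtain the bound
\begin{equation}\label{bound}
\frac{2(b-r_+)}{2b-r_+-r_-}\leq\frac{J_{em}}{eQ}<1 ,
\end{equation}
which is uniform in $\alpha$. Property (b) also survives in the heterotic string theory when the axion, which the charge excites at first order, is taken into account.

However, (b) is not generic. For a Reissner-Nordstr\"om black hole with an axion of mass $m$ and any nonzero coupling, it holds for all black hole masses precisely when $m^2Q^2\geq2$. It fails for near-extremal dyons with equal charges in the dilaton theory itself, for all $0<\alpha\leq\sqrt3$, which includes the Kaluza-Klein theory. With several Maxwell fields and no axion, it holds for all probe charges only under a restrictive alignment condition, which we determine.

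The paper is organized as follows. Section \ref{II} describes the theories and the black holes. In section \ref{III} we reduce the perturbation problem to a system of second-order equations, and in section \ref{IV} we construct its solutions. Section \ref{V} contains the formula for $J_{em}$ and the proofs of the results above. In the last section we discuss why (b) behaves differently from (a) and (c).

\section{Magnetically Charged Black Holes}\label{II}

We use units $G=c=\hbar=1$ and consider $n$ abelian field strengths $F^I=dA^I$, scalars $\phi^a$ and $n'\geq0$ pseudoscalars $\chi^i$, with the action
\begin{equation}\label{action}
S=\frac1{16\pi}\int d^4x\sqrt{-{\rm g}}\left[{\cal R}-2G_{ab}\nabla\phi^a\!\cdot\!\nabla\phi^b
-2h_{ij}\nabla\chi^i\!\cdot\!\nabla\chi^j+{\cal M}(F,\phi,\chi)\right].
\end{equation}
Here $G_{ab}$ and $h_{ij}$ depend on $\phi$ and $\chi$, and ${\cal M}$ is any Lorentz invariant function, which includes the potential. We require invariance under parity and under $F\to-F$. The background is a spherical black hole
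\begin{equation}\label{bg}
ds^2=-\lambda^2dt^2+\frac{dr^2}{\lambda^2}+R^2d\Omega^2,\qquad
F^I=Q^I\sin\theta\,d\theta\wedge d\varphi ,
\end{equation}
with $Q\neq0$, $\phi=\phi(r)$ and $\chi=0$. All functions are smooth for $r\geq r_+>0$, $R$ is positive, and $\lambda^2$ is positive except for a simple zero at $r_+$. From now on a dot denotes contraction of the indices $I$ or $i$. When $n=1$ we take $Q>0$.

Only the second derivatives of ${\cal M}$ will be needed. Add to the background a small $\chi$ and a small electric field, with radial and tangential parts $E_\parallel$ and $E_\perp$ in an orthonormal frame. The symmetries imply that to second order
\begin{equation}\label{exp}
{\cal M}={\cal M}_0+2E_\parallel\cdot f_\parallel E_\parallel+2E_\perp\cdot f_\perp E_\perp
-\frac4{R^2}E_\parallel\cdot\kappa\chi-2\chi\cdot m^2\chi .
\end{equation}
This defines the matrices $f_\parallel,f_\perp,\kappa,m^2$ as functions of $r$. A Maxwell term $-f_{IJ}F^I_{\mu\nu}F^{J\mu\nu}$ gives $f_\parallel=f_\perp=f$, while nonlinear electrodynamics generally gives $f_\parallel\neq f_\perp$. An axion term $g\chi F_{\mu\nu}{*F}^{\mu\nu}$ gives $\kappa=gQ$, up to a sign that can be absorbed in $\chi$. We introduce
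\begin{equation}\label{coef}
C=\frac{f_\parallel^{-1}}{R^2},\quad P=\frac{\lambda^2f_\perp^{-1}}{2},\quad
U=\frac{2QQ^T}{R^4},\quad K=\lambda^2R^2h,\quad W=2h+R^2m^2 ,
\end{equation}
and the block matrices
\begin{equation}\label{PV}
\bP=\begin{pmatrix}P&0\\0&K\end{pmatrix},\qquad
\bV=\begin{pmatrix}C+U&-C\kappa\\-\kappa^TC&W+\kappa^TC\kappa\end{pmatrix}.
\end{equation}

We make two assumptions throughout. First, $f_\parallel$, $f_\perp$, $h$ and $\bV$ are positive definite for $r\geq r_+$. The condition on $\bV$ follows from the others if $W>0$, and so whenever $m^2\geq0$ or there is no pseudoscalar. Second, the background is asymptotically flat in the following sense. As $r\to\infty$, $\lambda$ and $R/r$ tend to $1$, $f_\parallel$ and $f_\perp$ have a common positive definite limit, $h$ has a positive definite limit, $\kappa$ is bounded, and $R^2m^2\geq-o(1)$.

Four families with one gauge field will serve as examples. In all of them $f_\parallel=f_\perp=f$ and $\lambda^2R^2=\Delta\equiv(r-r_+)(r-r_-)$.

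The {\it dilaton black holes} \cite{GM,GHS} have ${\cal M}=-e^{-2\alpha\phi}F^2$, no pseudoscalar, and
\begin{equation}\label{dil}
f=\frac{R^2}{r^2}=\left(1-\frac{r_-}r\right)^{2\alpha^2/(1+\alpha^2)},\qquad
Q^2=\frac{r_+r_-}{1+\alpha^2}.
\end{equation}

The {\it heterotic black holes} are the same backgrounds with $\alpha=1$, in the theory that also contains the axion \cite{STW}. In our normalization $h=e^{4\phi}=f^{-2}$, $g=2$ and $m=0$.

The {\it Reissner-Nordstr\"om black hole with an axion} has ${\cal M}=-F^2+g\chi F{*F}-2m^2\chi^2$ and $f=h=1$, with constant $g$ and $m$. Here $R=r$, $r_++r_-=2M$ and $r_+r_-=Q^2$.

The last example is the {\it dyon with equal charges} in the dilaton theory. If the electric and magnetic charges both equal $Q_0$, the Reissner-Nordstr\"om metric with $\phi=0$ is a solution for every $\alpha$. A duality rotation by $\pi/4$ \cite{GZ} makes it purely magnetic, with $Q=\sqrt2Q_0$. The rotation replaces the complex coupling $\tau=ie^{-2\alpha\phi}$ by $(1+\tau)/(1-\tau)=\tanh2\alpha\phi+i\,{\rm sech}\,2\alpha\phi$. In the new frame the dilaton is therefore a pseudoscalar, which we rename $\chi$, and
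\begin{equation}\label{dyon}
{\cal M}=-{\rm sech}(2\alpha\chi)F^2+\tanh(2\alpha\chi)F{*F},\quad
f=h=1,\quad g=2\alpha,\quad m^2=-\frac{2\alpha^2Q^2}{r^4}.
\end{equation}
With $x=Q^2/r^2\leq1$ one finds $r^2\det\bV=2+(4-2\alpha^2)x+4\alpha^2x^2$, so our assumptions hold for $\alpha\leq\sqrt3$.

\section{Equation for the Angular Momentum}\label{III}

Let a particle with electric charges $e_I$ be held at $r=b$, $\theta=\pi$. Neither the particle nor its static support couples to $\chi$. The background is invariant under the two reflections
\[
(t,\chi)\to(-t,-\chi),\qquad(\varphi,A,\chi)\to(-\varphi,-A,-\chi).
\]
The stationary axisymmetric perturbations that are odd under both are $g_{t\varphi}$, $A_t$ and $\chi$. They form a closed system, whose only source is the electric charge. The mass of the particle, the stresses in the support and any magnetic charge of the particle are even under the first reflection and do not enter.

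By spherical symmetry the multipoles decouple, and only the dipole contributes to the Komar integral. We may thus take
\begin{equation}
d\varphi\to d\varphi-\omega(r)dt\ \ \mbox{in the metric},\qquad A_t=a(r)\cos\theta,\qquad\chi=X(r)\cos\theta .
\end{equation}
The Komar angular momentum inside the sphere of radius $r$ is
\begin{equation}\label{komar}
\cL(r)=-\frac16R^4\omega',
\end{equation}
and we write $J=\cL(\infty)$ and $\cL_H=\cL(r_+)$. With $v\equiv a-Q\omega$, the field strength is
\begin{equation}
F=Q\sin\theta\,d\theta\wedge(d\varphi-\omega dt)+a'\cos\theta\,dr\wedge dt-v\sin\theta\,d\theta\wedge dt .
\end{equation}
In the frame that rotates with angular velocity $\omega$ the magnetic field is unchanged, $E_\parallel=a'\cos\theta$ and $E_\perp=-v\sin\theta/\lambda R$. The curvature scalar contributes $\frac12R^2\omega'^2\sin^2\theta$ to the bracket in (\ref{action}). Adding the source $e\cdot\int A$, using (\ref{exp}) and integrating over the angles, we get the quadratic action
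\begin{align}
S_2=\frac16\int dt\,dr\Big[&\frac12R^4\omega'^2+a'\cdot C^{-1}a'+v\cdot P^{-1}v-2a'\cdot\kappa X\nonumber\\
&-X'\cdot KX'-X\cdot WX-6\,e\cdot a\,\delta(r-b)\Big].
\end{align}
Define $u\equiv\kappa X-C^{-1}a'$, which is proportional to the dipole moment of the electric displacement flux. Then
\begin{equation}\label{aprime}
a'=-C(u-\kappa X),
\end{equation}
and varying $a$, $\omega$ and $X$ gives
\begin{align}
u'&=-P^{-1}v+3e\,\delta(r-b),\label{e1}\\
3\cL'&=Q\cdot P^{-1}v,\label{e2}\\
(KX')'&=WX-\kappa^TC(u-\kappa X).\label{e3}
\end{align}

Eqs. (\ref{e1}) and (\ref{e2}) show that $N\equiv\cL+\frac13Q\cdot u$ is constant except for a jump $e\cdot Q$ at $r=b$. This is the conservation law used in \cite{BH}. We shall see that $u$ vanishes at infinity, so
\begin{equation}\label{N}
N=J\quad(r>b),\qquad N=N_H\equiv J-e\cdot Q\quad(r<b).
\end{equation}
For $r\neq b$ we have $v=-Pu'$. Also, by (\ref{komar}) and (\ref{aprime}),
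\[
v'=a'-Q\omega'=-C(u-\kappa X)-Uu+\frac{6NQ}{R^4}.
\]
Combining these with (\ref{e3}) and writing $\Psi=(u,X)$, we arrive at
\begin{equation}\label{main}
(\bP\Psi')'=\bV\Psi-\frac{6N}{R^4}\,(Q,0).
\end{equation}
At $r=b$, $u$ jumps by $3e$, while $X$ and the flux $Z\equiv\bP\Psi'=(-v,KX')$ are continuous. Regularity of $F$ and $\chi$ on the horizon requires $Z(r_+)=0$. The remaining fields are recovered from $\cL=N-\frac13Q\cdot u$, $\omega=6\int_r^\infty\cL\,dr/R^4$ and $a=v+Q\omega$. For the background (\ref{dil}), Eq. (\ref{main}) is equivalent to the second-order equation for $\cL$ of \cite{KM}.

\section{Solutions of the Second-order Equations}\label{IV}

Near the horizon put $y=r-r_+$. Eq. (\ref{main}) reads $\Psi'=\bP^{-1}Z$, $Z'=\bV\Psi+O(1)$, with $\bP^{-1}=O(1/y)$. Integrating both equations inward from a small $y_0$ gives $\sup|Z|\leq{\rm const}+O(y_0)\sup|Z|$ on any interval $[y,y_0]$, so $Z$ is bounded. It follows that $Z$ has a limit at $r_+$ and that
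\begin{equation}\label{hor}
Z=Z(r_+)+O(y\ln y),\qquad\Psi=\bP'(r_+)^{-1}Z(r_+)\ln y+O(1).
\end{equation}
The bounded part of $\Psi$ is continuous up to $r_+$. In particular $\Psi$ is regular if $Z(r_+)=0$.

At infinity we impose the boundary condition that
\begin{equation}
I(r)=\int_r^\infty\rho\,dr,\qquad\rho=\Psi'\cdot\bP\Psi'+\Psi\cdot\bV\Psi ,
\end{equation}
be finite, and we call such solutions decaying. Our assumptions give $\Psi\cdot\bV\Psi\geq(2-o(1))\,\Psi\cdot\bP\Psi/r^2$. Since $2\sqrt2>5/2$, we have $|\Psi\cdot Z|\leq\frac25r\rho$ for large $r$. As $\rho$ is integrable, $r\rho$ tends to zero along some sequence. Integration by parts therefore gives, for $N=0$,
\begin{equation}\label{I}
I(r)=-\Psi\cdot Z .
\end{equation}
For $N\neq0$ there is an additional term $6N\int_r^\infty Q\cdot u\,dr/R^4$, which is at most $I/5+O(r^{-5})$ by the Cauchy-Schwarz inequality. In both cases $2I\leq-rI'+O(r^{-5})$, and hence $I=O(r^{-2})$. Estimating $\Psi$ on $[r,2r]$ by $I(r)$, we find $u=O(r^{-1/2})$ and $X=O(r^{-3/2})$. Then $v'$ is integrable, and the limit of $v$ must be zero because $I$ is finite. Thus $u$, $X$, $v$, $\omega$ and $a$ all vanish at infinity.

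Consider now the homogeneous equation, $N=0$. Minimizing $I(r_0)$ with a prescribed value of $\Psi(r_0)$ produces a decaying solution, which is unique by (\ref{I}). The decaying solutions therefore form a space of dimension $n+n'$. If one of them has $Z(r_+)=0$, then (\ref{hor}) and (\ref{I}) give $I(r_+)=0$, and it vanishes identically. Hence {\it there is exactly one decaying homogeneous solution for each value of $Z(r_+)$.}

It follows that the physical problem has exactly one solution for given $J$, $e$ and $b$. To construct it, minimize $I$ together with the linear source term to obtain a decaying solution for $r>b$. Continue this through $r=b$, and then cancel its flux at the horizon with a homogeneous solution.

Our results will be expressed through the decaying homogeneous solution $\bar\Psi=(\bar u,\bar X)$ with
\begin{equation}\label{ref}
\bar Z(r_+)=(-Q,0),\qquad\mbox{that is,}\qquad\bar v(r_+)=Q,\quad K\bar X'|_{r_+}=0 .
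\end{equation}
It is an auxiliary solution, since $\bar u$ diverges logarithmically at the horizon, while $\bar X$ stays finite. Its potentials are
\begin{equation}\label{abar}
\bar\omega(r)=-2\int_r^\infty\frac{Q\cdot\bar u}{R^4}\,dr,\qquad
\bar a(r)=\bar v+Q\bar\omega=\int_r^\infty C(\bar u-\kappa\bar X)\,dr .
\end{equation}
Both are finite at $r_+$, where
\begin{equation}\label{gamma}
\bar a(r_+)=\gamma Q,\qquad\gamma\equiv1+\bar\omega(r_+).
\end{equation}

We shall also need, for $\mu>0$, the solution $H_\mu(z)$ of
\begin{equation}\label{H}
(z^2-1)\frac{d^2H_\mu}{dz^2}=\mu H_\mu,\qquad H_\mu(1)=1,
\end{equation}
that is bounded on $z\geq1$. It is $H_\mu=-(z^2-1)\,d{\cal Q}_\nu/dz$, where ${\cal Q}_\nu$ is the Legendre function of the second kind and $\nu>0$ satisfies $\nu(\nu+1)=\mu$. It is positive and falls off as $z^{-\nu}$. For example,
\begin{equation}\label{H2}
H_2(z)=z-(z^2-1)\,{\rm artanh}\frac1z\leq\frac1z .
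\end{equation}

\section{Electromagnetic Angular Momentum}\label{V}

\bigskip\noindent{\bf A. The general formula}\bigskip

We apply Green's reciprocity argument to the physical solution $\Psi$ and the auxiliary solution $\bar\Psi$. Let
\begin{equation}
{\cal G}=3N\bar\omega+\bar\Psi\cdot Z-\Psi\cdot\bar Z .
\end{equation}
By (\ref{main}) and (\ref{abar}), ${\cal G}'=0$ for $r\neq b$. The last two terms are $O(r(\rho+\bar\rho))$ at large $r$, so ${\cal G}$ vanishes along a sequence going to infinity, and hence for all $r>b$. Its jump at $b$ is $3(e\cdot Q)\bar\omega(b)+3e\cdot\bar v(b)=3e\cdot\bar a(b)$. At the horizon, (\ref{hor}) and (\ref{ref}) give
\[
{\cal G}=3N_H\bar\omega(r_+)+Q\cdot u(r_+)=3\gamma N_H-3\cL_H .
\]
Putting these together, we obtain
\begin{equation}\label{master}
\cL_H=\gamma\,(J-e\cdot Q)+e\cdot\bar a(b).
\end{equation}

Setting $e=0$ shows that $\gamma$ is the ratio $\cL_H/J$ of the isolated, slowly rotating black hole. Kim and Moon define $J_{em}$ by subtracting from $J$ the angular momentum $\cL_H/\gamma$ of the isolated hole with the same $\cL_H$. Equivalently, $J_{em}$ is the total angular momentum when $\cL_H=0$, which is the condition used in \cite{GR}. The definition requires $\gamma\neq0$, and then
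\begin{equation}\label{Jem}
J_{em}(b)=e\cdot Q-\frac{e\cdot\bar a(b)}{\gamma}.
\end{equation}
Since $\bar a(r_+)=\gamma Q$ and $\bar a(\infty)=0$, {\it property (a) holds whenever $J_{em}$ is defined.}

Eq. (\ref{master}) also describes the process of \cite{BH}, in which the charge is lowered from infinity toward a hole that is initially not rotating. There $J=e\cdot Q$, and the horizon has acquired $\cL_H=e\cdot\bar a(b)$ when the charge is at $b$. This remains meaningful when $\gamma=0$.

\bigskip\noindent{\bf B. One gauge field without axions}\bigskip

Let $n=1$ and $n'=0$. A nonzero homogeneous solution has $I(r)>0$ everywhere, so by (\ref{I}) $\bar u$ has no zero. It is positive near the horizon by (\ref{hor}) and (\ref{ref}), and therefore everywhere. Eq. (\ref{abar}) shows that $\bar a$ is positive and strictly decreasing. Hence $\gamma>0$ and
\begin{equation}\label{cdf}
\frac{J_{em}(b)}{eQ}=\int_{r_+}^b\frac{\bar u\,dr}{R^2f_\parallel}\Bigg/\int_{r_+}^\infty\frac{\bar u\,dr}{R^2f_\parallel}.
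\end{equation}
Thus {\it $J_{em}/eQ$ increases strictly from $0$ to $1$ for every black hole with one gauge field and no pseudoscalar.}

The dilaton black holes with $\alpha>0$ become singular at extremality, so we treat their limit separately here. We have $\bar a'=-C\bar u$ and $\bar u'=-\bar v/P$, and $\bar v\geq\bar a$ because $\bar\omega<0$. For the background (\ref{dil}), $C=1/R^2f$ is decreasing and $C/P=2/\Delta$. Therefore
\begin{equation}
\bar a''=-C'\bar u+\frac CP\,\bar v\geq\frac{2\bar a}{\Delta}.
\end{equation}
Introduce
\begin{equation}\label{z}
z=\frac{2r-r_+-r_-}{r_+-r_-}.
\end{equation}
The difference $D=\bar a(r)/\bar a(r_+)-H_2(z)$ vanishes at both ends and satisfies $D''\geq2D/\Delta$. It cannot have a positive maximum, so $D\leq0$. By (\ref{Jem}) and (\ref{H2}), $1-J_{em}/eQ\leq H_2(z)\leq1/z$. This is the bound (\ref{bound}), and it gives property (c) uniformly in $\alpha$.

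\bigskip\noindent{\bf C. The extremal limit}\bigskip

We return to general $n$ and $n'$. A family of black holes will be said to have a regular extremal limit if $r_+$ and $Q$ have nonzero limits and the following conditions hold.
\begin{itemize}
\item On some interval $0\leq y\leq y_1$, the functions $R,f_\parallel,f_\perp,h,\kappa,m^2$ converge with their first derivatives, and the limits satisfy the positivity assumptions of section \ref{II}.
\item On the same interval, $\lambda^2$ converges to a function with a double zero at $y=0$.
\item For all $r\geq r_+$, the bounds $R\geq cr$, $\bV\geq c\,{\rm diag}(r^{-2},1)$, $|C|\leq1/cr^2$ and $|\kappa|\leq1/c$ hold with one constant $c>0$.
\end{itemize}
The two Reissner-Nordstr\"om families of section \ref{II} are examples. We claim that {\it in a regular extremal limit $\bar a(b)\to0$ at fixed $b-r_+>0$. If moreover $W>0$ on the limiting horizon, then}
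\begin{equation}\label{gamma0}
\gamma\to\gamma_0=\left[1+\frac2{R^4}\,Q\cdot\left(R^2f_\parallel+\kappa W^{-1}\kappa^T\right)Q\right]^{-1}_{y=0}>0 ,
\end{equation}
{\it and $J_{em}(b)\to e\cdot Q$.}

The proof rests on the growth of the throat, which is also the usual explanation of flux expulsion \cite{Pe}. Below, the $c_i$ are positive constants that are the same for the whole family, and $I$ refers to $\bar\Psi$. Choose $c_1$ so that $(\bV^{-1})'\leq c_1\bV^{-1}$ on $[0,y_1]$, and put
\[
\psi=e^{-c_1y}\,\bar Z\cdot\bV^{-1}\bar Z .
\]
Since $\bV^{-1}\bar Z'=\bar\Psi$, Eq. (\ref{I}) gives $\psi'\leq-c_2I$. Thus $\psi$ decreases, and $\bar Z$ is uniformly bounded on $[0,y_1]$. On the other hand, for $y<y_2\leq y_1$,
\[
I(y)\geq\int_y^{y_2}\bar Z\cdot\bP^{-1}\bar Z\,dy'\geq c_3\,\psi(y_2)\int_y^{y_2}\frac{dy'}{\lambda^2}.
\]
Integrating $\psi'\leq-c_2I$ from $0$ to $y_2$, we find
\begin{equation}
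\psi(y_2)\leq\psi(0)\left[1+c_2c_3\int_0^{y_2}\frac{y\,dy}{\lambda^2}\right]^{-1}.
\end{equation}
The integral tends to infinity by Fatou's lemma, because the limit of $\lambda^2$ has a double zero. Hence $\bar Z\to0$ at each $y$ in $(0,y_1]$. The inequality $c_2yI(y)\leq2\psi(y/2)$ and the monotonicity of $I$ then show that $I\to0$ at each $y>0$. By the Cauchy-Schwarz inequality, both integrals in (\ref{abar}) are bounded by a constant times $I^{1/2}$. This proves that $\bar a(b)\to0$.

To find $\gamma$, write $2Q\cdot\bar u/R^4=\xi\cdot\bar Z'$ with $\xi=2R^{-4}\bV^{-1}(Q,0)$. Integration by parts gives
\[
\bar\omega(y)=\xi\cdot\bar Z|_y-\xi\cdot\bar Z|_{y_1}+\int_y^{y_1}\xi'\cdot\bar Z\,dy'+\bar\omega(y_1).
\]
The last three terms tend to zero, the integral by dominated convergence. Therefore
\begin{equation}\label{local}
\bar\omega=\xi\cdot\bar Z+o(1)\qquad\mbox{uniformly on }[0,y_1].
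\end{equation}
At $y=0$ this says that $\gamma\to1-2R^{-4}(Q,0)\cdot\bV^{-1}(Q,0)$. If $W>0$, the upper left block of $\bV^{-1}$ is $(\hat C+U)^{-1}$, where $\hat C^{-1}=C^{-1}+\kappa W^{-1}\kappa^T$. Since $U$ has rank one, this gives (\ref{gamma0}). The statement about $J_{em}$ now follows from (\ref{Jem}).

\bigskip\noindent{\bf D. One gauge field with an axion}\bigskip

Let $n=n'=1$, and let $\kappa=gQ\neq0$ be constant. We first show that {\it $J_{em}/eQ$ increases strictly from $0$ to $1$ if, for all $r>r_+$,}
\begin{equation}\label{crit}
(R^2hf_\perp)'\geq0,\qquad2+\frac{R^2m^2}h\geq\frac{4Q^2f_\perp}{R^2}.
\end{equation}
These conditions are the same as $(K/P)'\geq0$ and $W/K\geq U/P$, and they imply $W>0$. Put $Y=\kappa\bar X$, $k=K/\kappa^2$, $w=W/\kappa^2$ and $\cE=\bar u-Y$. The homogeneous equations become
\begin{equation}\label{pair}
(P\bar u')'=C\cE+U\bar u,\qquad(kY')'=wY-C\cE .
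\end{equation}
Since $\bar a'=-C\cE$, it is enough to prove that $\cE>0$. We do this in three steps.

First, $\bar u$ and $Y$ are nonnegative. At the horizon $\bar u\to+\infty$, $Y$ is finite and $kY'\to0$. The second equation then shows that $Y$ is strictly decreasing near $r_+$. Both functions vanish at infinity. If $\min(\bar u,Y)$ were negative somewhere, it would therefore attain a negative minimum at an interior point. If that minimum is a value of $\bar u$, then $\cE\leq0$ there and $(P\bar u')'<0$. If it is a value of $Y$, then $\cE\geq0$ and $(kY')'<0$. Neither is possible at a minimum.

Second, the total flux $T=P\bar u'+kY'$ is nonpositive. By (\ref{pair}), $T'=U\bar u+wY\geq0$. If $T$ were positive at some point, then $Y'$ would be positive for all large $r$, because $P\bar u'\to0$. This contradicts $Y\geq0$ and $Y\to0$.

Third, we solve (\ref{pair}) for the second derivatives and subtract. Eliminating $Y=\bar u-\cE$ and $\bar u'=(T+k\cE')/(P+k)$, we obtain
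\begin{equation}
\cE''-p\,\cE'-\left(\frac CP+\frac Ck+\frac WK\right)\cE
=\left(\frac UP-\frac WK\right)\bar u+\left(\ln\frac KP\right)'\frac T{P+k},
\end{equation}
where $p=k(\ln K/P)'/(P+k)-K'/K$. The right hand side is nonpositive by (\ref{crit}) and the first two steps. Since $\cE\to+\infty$ at the horizon and $\cE\to0$ at infinity, the strong maximum principle \cite{PW} gives $\cE>0$.

For the heterotic black holes, $R^2hf=r^2$ and $4Q^2f/R^2=2r_+r_-/r^2<2$. So {\it property (b) holds in the heterotic dilaton-axion theory.} For the Reissner-Nordstr\"om black hole with an axion, (\ref{crit}) reduces to
\begin{equation}\label{critRN}
2+m^2r_+^2\geq\frac{4Q^2}{r_+^2}.
\end{equation}
Since $r_+>Q$, this holds for every $M>Q$ when $m^2Q^2\geq2$.

We now show that this threshold is sharp. Let $M\to Q$ at fixed $Q$, keeping the coordinate $z$ of (\ref{z}) fixed. To include the dyon (\ref{dyon}), we allow $m^2$ to depend on $r$ and define
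\begin{equation}
s=2+Q^2m^2|_{r=Q}.
\end{equation}
In terms of the flux, the homogeneous equation is
\begin{equation}\label{flux}
\frac d{dz}\left(\bV^{-1}\frac{d\bar Z}{dz}\right)=\frac{\Delta\bP^{-1}\bar Z}{z^2-1}.
\end{equation}
On bounded intervals of $z$ the coefficients converge uniformly,
\begin{equation}
\bV\to\bV_0=\begin{pmatrix}3/Q^2&-g/Q\\-g/Q&s+g^2\end{pmatrix},\qquad
\Delta\bP^{-1}\to\Pi=\begin{pmatrix}2Q^2&0\\0&1\end{pmatrix}.
\end{equation}
By subsection C, $\bar Z$ is uniformly bounded. Eq. (\ref{flux}) then gives $d\bar Z/dz=O(1+|\ln(z-1)|)$ uniformly on such intervals, so the family is equicontinuous up to $z=1$. Every limit of a subsequence is a bounded solution of $(z^2-1)\,d^2\bar Z/dz^2=\bV_0\Pi\bar Z$ with $\bar Z(1)=(-Q,0)$.

The eigenvalues $\mu_\pm$ of $\bV_0\Pi$ are positive, and they are the roots of
\begin{equation}\label{char}
(\mu-6)(\mu-s-g^2)=2g^2 .
\end{equation}
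In particular $\mu_-<6<\mu_+$. The bounded solution is unique by (\ref{H}), so the whole family converges to it. The upper left entry of $\bV_0\Pi$ is $6$, and hence
\[
\bar v\to Q\sum_\pm\beta_\pm H_{\mu_\pm}(z),\qquad
\beta_-=\frac{\mu_+-6}{\mu_+-\mu_-}>0,\quad\beta_+=\frac{6-\mu_-}{\mu_+-\mu_-}>0 .
\]
On an eigenvector with eigenvalue $\mu$ we have $\bV_0^{-1}\bar Z=\Pi\bar Z/\mu$, so that (\ref{local}) gives $Q\bar\omega=-4\bar v/\mu$ for that component. We conclude that
\begin{equation}\label{throat}
\frac{\bar a}Q\to\sum_\pm\beta_\pm\left(1-\frac4{\mu_\pm}\right)H_{\mu_\pm}(z),\qquad
\gamma\to\frac s{3s+2g^2},
\end{equation}
where the second limit is the value of the first at $z=1$.

Putting $\mu=4$ in the characteristic polynomial of (\ref{char}) gives
\begin{equation}\label{four}
(\mu_--4)(\mu_+-4)=2(s-4).
\end{equation}
If $s<4$, then $\mu_-<4$. The term with $\mu_-$ dominates (\ref{throat}) at large $z$, and its coefficient is negative. There is thus a fixed $z$ at which $\bar a<0$ for all $M$ close enough to $Q$. If $0<s<4$, then $\gamma>0$ as well, and $J_{em}/eQ>1$ at this point.

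Together with (\ref{critRN}), this proves the following statement. {\it For a Reissner-Nordstr\"om black hole with an axion of mass $m$ and any coupling $g\neq0$, $J_{em}$ is monotonic for all $M>Q$ if and only if $m^2Q^2\geq2$. If $m^2Q^2<2$, then $J_{em}/eQ$ exceeds $1$ at some separation for every hole sufficiently close to extremality.}

The overshoot need not be small. For $g\to\infty$ at fixed $s>0$, we have $\mu_+\simeq g^2$ and $\beta_+\simeq2/g^2$, and (\ref{four}) gives $\mu_--4\simeq2(s-4)/g^2$. Also $H_{\mu_+}(z)\to0$ for $z>1$. Taking the extremal limit first and then $g\to\infty$, we find
\begin{equation}
\frac{J_{em}}{eQ}\to1+\left(\frac4s-1\right)H_4(z),\qquad z>1 .
\end{equation}
For a massless axion $s=2$, and $J_{em}$ comes arbitrarily close to $2eQ$.

\bigskip\noindent{\bf E. Dyons in the dilaton and Kaluza-Klein theories}\bigskip

Place a purely electric charge $e_0$, with no dilaton charge, outside the dyon with equal charges $Q_0$. In the frame of (\ref{dyon}) it has electric charge $e=e_0/\sqrt2$, so that $eQ=e_0Q_0$. It also has a magnetic charge, which does not affect $\cL$, as noted in section \ref{III}. Here $s=2-2\alpha^2$ and $g=2\alpha$, and therefore
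\begin{equation}
\mu_-=2,\qquad\mu_+=6+2\alpha^2,\qquad\gamma\to\frac{1-\alpha^2}{3+\alpha^2}.
\end{equation}
Since $s<4$, the potential $\bar a$ of a near-extremal hole is negative somewhere. It decreases just outside the horizon, where $\bar u\to+\infty$, and it vanishes at infinity. It is therefore not monotonic. Thus {\it property (b) fails for near-extremal dyons with equal charges for every $0<\alpha\leq\sqrt3$.} For $0<\alpha<1$, $J_{em}$ overshoots $eQ$.

In the Kaluza-Klein theory, $\alpha=\sqrt3$, a failure can be exhibited without taking any limit. With $e=0$ and $Y=\kappa X$, Eq. (\ref{main}) becomes
\begin{align}
\left(\frac{\Delta u'}{r^2}\right)'&=\frac{2(u-Y)}{r^2}+\frac{4Q^2u}{r^4}-\frac{12JQ}{r^4},\\
(\Delta Y')'&=2Y+\frac{6Q^2(Y-2u)}{r^2},
\end{align}
where $\Delta=r^2-2Mr+Q^2$. Direct substitution shows that the regular decaying solution is
\begin{equation}
u=\frac{4JMQ}{(2M^2-Q^2)\,r},\qquad Y=\frac{6JQ^3}{(2M^2-Q^2)\,r^2}.
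\end{equation}
This is the slow rotation limit of the known rotating dyon \cite{Ra}. From $\cL=J-\frac13Qu$ we read off
\begin{equation}
\gamma=1-\frac{4MQ^2}{3(2M^2-Q^2)r_+}=\frac{3r_+^2-4r_+r_--r_-^2}{3(r_+^2+r_-^2)} .
\end{equation}
This changes sign at $r_-/r_+=\sqrt7-2$, where $J_{em}$ is not defined. For larger $r_-/r_+$ we have $\bar a(b)<\bar a(r_+)=\gamma Q<0$ just outside the horizon. By (\ref{Jem}), {\it for $r_-/r_+>\sqrt7-2$, a charge close to the Kaluza-Klein dyon has $J_{em}$ of the sign opposite to $eQ$.} The reversal of the Komar integral used here should be distinguished from the reversal of the horizon angular velocity found for $\alpha>\sqrt3$ in \cite{KKN}.

\bigskip\noindent{\bf F. Several Maxwell fields}\bigskip

Finally, let $n\geq2$, $n'=0$ and $f_\parallel=f_\perp=f$. Then {\it $J_{em}$ is defined and monotonic for every charge vector $e$ if and only if the direction of $f(r)Q$ is independent of $r$.}

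Suppose that $f(r)Q=\hat f(r)\eta$, with $\eta$ constant and normalized by $\eta\cdot Q=1$. Then $\hat f=Q\cdot fQ>0$. The substitution $\bar u=\eta\hat u$ makes every term of the homogeneous equation proportional to $Q$, and leaves
\[
\left(\frac{\lambda^2\hat u'}{2\hat f}\right)'=\left(\frac1{R^2\hat f}+\frac2{R^4}\right)\hat u .
\]
The argument of subsection B applies, and $J_{em}$ is $e\cdot Q$ times a function that increases from $0$ to $1$.

Conversely, suppose that $J_{em}$ is always monotonic. If $e\cdot Q=0$, it vanishes at both ends, and hence identically. So $\bar a$ is everywhere parallel to $Q$, and so is $\bar v=\bar a-Q\bar\omega$. Then $\bar u=-R^2f\bar a'$ and $\bar u'=-2f\bar v/\lambda^2$ are both parallel to $fQ$. By (\ref{I}), $\bar u$ has no zero. Its direction is therefore constant, and it is the direction of $fQ$.

The condition holds for the dark photon theory of \cite{Ro}, where $f$ is constant. It fails, for example, for ${\cal M}=-e^{-2\alpha\phi}F_1^2-e^{2\alpha\phi}F_2^2$ when both charges are nonzero and $\alpha\phi$ is not constant. When it fails and $\gamma\neq0$, the proof shows that there is a charge $e_\perp$ with $e_\perp\cdot Q=0$ and $J_{em}(b)\neq0$ at some $b$. By adding multiples of $e_\perp$ to $e$, one can give $J_{em}(b)$ any value without changing $e\cdot Q$.

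\section{Discussions}\label{VI}

We have reduced the angular momentum of a charge outside a general magnetic black hole to the single function $\bar a(r)$. Its values at the horizon and at infinity are fixed by the boundary conditions, and this gives property (a). It is driven to zero outside a long throat, and this gives property (c). These two facts support the explanations that Kim and Moon gave in terms of the no hair property and flux expulsion.

Neither mechanism controls the sign of $\bar a'$. With one gauge field and no axion, the radial electric field is a positive multiple of the displacement, whose dipole moment $\bar u$ cannot change sign. An axion breaks this link through the Witten effect \cite{Wi}, so that the electric field is proportional to $\bar u-\kappa\bar X$ instead. In the throat of a nearly extremal Reissner-Nordstr\"om hole, the axion dipole alone has the eigenvalue $s=2+m^2Q^2$. The gravitational coupling of the flux $\bar u$, with the electric field set to zero, gives the eigenvalue $4$. When $s<4$ the axion term wins in the mode that reaches farthest, and it reverses the electric field. This is why the threshold does not depend on $g$.

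The effect can be stated without the subtraction that defines $J_{em}$. In the lowering process $\cL_H=e\bar a(b)$. For a light axion and a nearly extremal hole, the Komar spin of the horizon is therefore opposite to the total angular momentum during part of the descent, although it ends with the same sign. There is no conflict with (c), because we established the reversal at $b-r_+$ of order $r_+-r_-$. The axion also matters for the dipole response of extremal dilaton black holes, which is studied in connection with scattering in \cite{MA}.

Some cases remain open. Our backgrounds are spherical and purely magnetic in some duality frame in which parity is a symmetry. For a dyon with unequal charges, the dipole considered here mixes with the perturbations caused by the support. Among singular extremal limits we have treated only the dilaton family without the axion. Finally, we have not considered rapidly rotating holes or effects beyond first order in the charge.

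\end{document}
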